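\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsfonts, amsthm, mathtools, hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\wwkl}{\mathsf{WWKL}_0}
\newcommand{\rec}{\textup{REC}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\imp}{\rightarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\St}{St}

\title{The reverse mathematics of semialgebraic existence theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

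\begin{document}

\begin{abstract}
We prove a dichotomy theorem for the sentences ``for every continuous $f \colon P \imp \Rb^m$ there is an $x \in P$ with $(x,f(x)) \in S$,'' where $P$ and $S$ are semialgebraic. Every such sentence is either provable in $\rca$ or implies $\wkl$ over $\rca$, and an algorithm decides which. The first alternative holds exactly when the sentence is already true on a one-dimensional subspace of $P$. Hence every recursive counterexample in this class can be upgraded to a reversal, and every true sentence in the class has the same $\omega$-models as $\rca$ or as $\wkl$. The dichotomy fails if $f$ may be evaluated at two points.
\end{abstract}

\maketitle

\section{Introduction}

The Tietze extension theorem guarantees that a continuous real-valued function on a closed subset of a metric space extends to the whole space. For other target spaces an extension need not exist, and many famous theorems of topology say exactly that some extension, lifting, or selection problem has no continuous solution. The disc does not retract onto its boundary, the $2$-sphere has no nowhere-zero tangent field, and $\Cb$ has no continuous square root. In this paper we analyze all theorems of this kind with semialgebraic data at once, from the point of view of reverse mathematics.

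Reverse mathematics measures a theorem by the set existence axioms needed to prove it~\cite{Simpson}. Three systems concern us:
\begin{itemize}
\item the base system $\rca$, whose least $\omega$-model $\rec$ consists of the recursive sets;
\item the system $\wkl$, which adds weak K\"onig's lemma, or equivalently the Heine--Borel theorem; and
\item the strictly intermediate system $\wwkl$, which adds K\"onig's lemma for binary trees of positive measure~\cite{YuSimpson}.
\end{itemize}
The main empirical finding of the subject is that classical theorems tend to be equivalent to one of only five systems, of which $\rca$ and $\wkl$ are the first two. Why this happens is a basic question, discussed for example by Montalb\'an~\cite{Montalban}. In topology, the evidence has been collected one theorem at a time.
\begin{itemize}
\item The intermediate value theorem and the Tietze extension theorem are provable in $\rca$ \cite[Theorems~II.6.6 and~II.7.5]{Simpson}.

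\item Brouwer's fixed point theorem for the square has a recursive counterexample, due to Orevkov~\cite{Orevkov}. Shioji and Tanaka turned it into a reversal to $\wkl$~\cite{ShiojiTanaka}.

\item The Jordan curve theorem is equivalent to $\wkl$~\cite{SakamotoYokoyama}.

\item The Tietze extension theorem for closed sets and functions with moduli of uniform continuity has a recursive counterexample, due to Giusto and Simpson~\cite{GiustoSimpson}. Shafer turned it into a reversal to $\wkl$ by arguing in $\rca + \neg\wkl$~\cite{Shafer}.

\item Invariance of domain is equivalent to $\wkl$. In proving this, Kihara showed that in $\rca + \neg\wkl$ the circle is an absolute extensor and every Polish space has dimension at most one~\cite{Kihara}.
\end{itemize}

Each time one of these theorems failed in $\rec$, it turned out to imply $\wkl$. Logic alone does not force this, as $\wwkl$ shows. We prove that it is forced for a large, syntactically defined class of statements. Throughout, \emph{semialgebraic} means first-order definable without parameters in the ordered field $\Rb$.

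\begin{Definition}
Let $P \subseteq \Rb^n$ and $S \subseteq P \times \Rb^m$ be semialgebraic. The \emph{one-point sentence} $\Theta(P,S)$ is the following sentence of second-order arithmetic: for every continuous $f \colon P \imp \Rb^m$ there is an $x \in P$ such that $(x,f(x)) \in S$.
\end{Definition}

The sets $P$ and $S$ need not be closed, open, or bounded. Thus any pointwise semialgebraic hypothesis on $f$, such as a prescribed range or prescribed boundary values, can be built into $S$. For example, Brouwer's theorem for the ball $P$ is obtained with $S = \{(x,y) : y \notin P \text{ or } y = x\}$.

\begin{Theorem}\label{thm-main}
Every one-point sentence $\Theta$ satisfies exactly one of the following.
\begin{itemize}
\item[(A)] $\rca \vdash \Theta$.
\item[(B)] $\rca + \Theta \vdash \wkl$.
\end{itemize}
There is an algorithm that decides which alternative holds, given formulas defining $P$ and $S$.
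\end{Theorem}

The dividing line can be described without any reference to logic. Let $P_1$ be the set of points $x \in P$ such that $\Qb(x)$ has transcendence degree at most $1$ over $\Qb$.

\begin{Theorem}\label{thm-criterion}
The following are equivalent for a one-point sentence $\Theta(P,S)$.
\begin{itemize}
\item[(1)] $\rca \vdash \Theta(P,S)$.
\item[(2)] There is a subspace $X \subseteq P$ of covering dimension at most $1$ such that, for every continuous $f \colon X \imp \Rb^m$, there is an $x \in X$ with $(x,f(x)) \in S$.
\item[(3)] The space $X = P_1$ has this property.
\end{itemize}
\end{Theorem}

So, within this class, $\rca$ proves exactly the theorems that hold for a one-dimensional reason, and every other theorem implies $\wkl$. The table gives some instances, which are verified in Section~\ref{sec-criterion}. They are illustrations, and we do not claim that the individual entries are new.

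\begin{center}
\begin{tabular}{|l|c|}
\hline
statement & alternative\\
\hline
any true one-point sentence with $\dim P \leq 1$ & (A)\\
$\Cb$ has no continuous square root & (A)\\
the fixed point property for a finite tree & (A)\\
\hline
the fixed point property for any other compact connected polyhedron & (B)\\
a given semialgebraic map into a connected semialgebraic set does not extend & (B)\\
the hairy ball theorem & (B)\\
the Borsuk--Ulam theorem in dimension at least $2$ & (B)\\
\hline
\end{tabular}
\end{center}

Section~\ref{sec-limits} shows that these results are sharp. Every true one-point sentence holds in every $\omega$-model of $\wkl$, so in case~(B) it has exactly the $\omega$-models of $\wkl$. This cannot be improved to provable equivalence, because the true one-point sentences are not recursively enumerable. Also, the dichotomy fails as soon as $f$ may be evaluated at two points: one such sentence is equivalent to $\wwkl$. The theorems of~\cite{SakamotoYokoyama, Shafer, Kihara} are not stated as one-point sentences, and we do not reprove them.

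Several ideas come from earlier work. We argue in $\rca + \neg\wkl$, as Shafer and Kihara do, and $\neg\wkl$ enters only through Orevkov's example. Lemmas~\ref{lem-contract} and~\ref{lem-open} are close relatives of Kihara's extension theorem and of Michael's selection theorem~\cite{Michael}. Discarding the values of a function that cannot be continued is the idea behind Glaeser refinement, as used for linear equations by Fefferman and Koll\'ar~\cite{FeffermanKollar}. The main new ingredient is Definition~\ref{def-reduced}, which turns an arbitrary semialgebraic selection problem into one over a base of smaller dimension. For a different classification of a whole class of statements in reverse mathematics, see Patey's work on Ramsey-like theorems~\cite{Patey}.

\section{Background}

We use Simpson's book~\cite{Simpson} for the systems $\rca$ and $\wkl$ and for the coding of reals, open sets, and continuous functions. We write $\neg\wkl$ for the negation of weak K\"onig's lemma. Euclidean spaces carry the maximum norm, and a \emph{cube} is an open ball with rational center and radius. For $W \subseteq U \times \Rb^k$ and $u \in U$, we write $W_u = \{p : (u,p) \in W\}$. A \emph{selection} of $W$ over $X \subseteq U$ is a continuous $g \colon X \imp \Rb^k$ such that $g(u) \in W_u$ for all $u \in X$.

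\subsection{Semialgebraic sets}

The following facts of ordinary mathematics can be found in~\cite{BCR, DelfsKnebusch, vdDries}. They hold over the field of real algebraic numbers, so they produce objects that are definable without parameters.

\begin{itemize}
\item[(G1)] \emph{Cells.} Finitely many semialgebraic sets admit a compatible cylindrical cell decomposition. Cells are locally closed and semialgebraically homeomorphic to convex sets, and the fibers of cells are cells. Definable choice and curve selection hold. Semialgebraic sets are locally path connected.

\item[(G2)] \emph{Triangulation.} Every semialgebraic set is semialgebraically homeomorphic to a union of open simplices of a finite complex, compatibly with finitely many given semialgebraic subsets.

\item[(G3)] \emph{Hardt's theorem.} If $W \subseteq U \times \Rb^k$ is semialgebraic, then $U$ has a finite semialgebraic partition such that $W$ is \emph{trivial} over each piece $U'$. That is, there are a semialgebraic set $\Phi$ and a semialgebraic homeomorphism $U' \times \Phi \imp W \cap (U' \times \Rb^k)$ that commutes with the projections to $U'$.

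\item[(G4)] \emph{Retractions.} If $A \subseteq B$ are semialgebraic and $A$ is closed in $B$, then $A$ is a semialgebraic retract of an open semialgebraic neighborhood in $B$, and continuous semialgebraic real functions on $A$ extend to such functions on $B$. Every semialgebraic set has a semialgebraic deformation retraction onto a compact subset.
\end{itemize}

In (G3), numbering the finitely many components of $\Phi$ numbers the components of every $W_u$ with $u \in U'$. The points whose component has a given number form a semialgebraic set that is relatively open in $W \cap (U' \times \Rb^k)$. In particular, ``$p$ and $p'$ lie in the same component of $W_u$'' is a semialgebraic relation.

\subsection{Semialgebraic notions in $\rca$}

Let $A \subseteq \Rb^n$ be semialgebraic. In $\rca$, an \emph{open subset of $A$} is the trace on $A$ of a coded open set, and a \emph{continuous function on $A$} is a coded partial continuous function whose domain includes $A$ \cite[Definitions~II.5.6 and~II.6.1]{Simpson}. Compositions and preimages of open sets exist as usual.

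We often specify a function $f$ on $A$ by a \emph{list}. This is an enumeration of pairs $(D,B)$ of cubes with $f(D \cap A) \subseteq \overline{B}$, such that every $x \in A$ lies in $D$ for listed pairs with arbitrarily small $B$. To get a code from a list, close the list under shrinking $D$, replace each $D$ by its concentric third, and discard the pair if this third misses $A$. The last condition is decidable by item~(i) below. If two of the remaining thirds overlap, then a point of $A$ in the smaller one lies in both original cubes, which gives the consistency required of a code.

\begin{Lemma}\label{lem-basic}
For fixed semialgebraic sets and families, each instance of the following is provable in $\rca$.
\begin{itemize}
\item[(i)] Every true first-order sentence about the ordered field $\Rb$ holds. A fixed formula is decidable at rational arguments, and the values of a fixed semialgebraic function at rational arguments can be computed.

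\item[(ii)] Relatively open semialgebraic subsets of $A$ and continuous semialgebraic functions on $A$ have codes, uniformly in rational parameters.

\item[(iii)] Continuous functions that agree on overlaps can be pasted along a finite cover of $A$ by open sets or by relatively closed semialgebraic sets.

\item[(iv)] If open sets $N_0$ and $N_1$ cover $A$, then one can uniformly find a continuous $\theta \colon A \imp [0,1]$ with $N_0 = \{\theta < 1\}$ and $N_1 = \{\theta > 0\}$.

\item[(v)] A set that is semialgebraically homeomorphic to a convex set, possibly with rational parameters, is not the union of two disjoint non-empty open subsets.

\item[(vi)] If $A$ is closed in $B$ and $Q$ is a closed box containing $0$, then every continuous $f \colon A \imp Q$ extends to a continuous function $B \imp Q$.
\end{itemize}
\end{Lemma}

\begin{proof}
By the intermediate value theorem, $\rca$ proves that $\Rb$ is real closed. Tarski's quantifier elimination and bisection then give~(i). For~(ii), enumerate the cubes whose trace on $A$ lies in the given set, or the pairs $(D,B)$ with $f(D \cap A) \subseteq B$. For~(iii) with closed pieces, list $(D,B)$ when each piece either misses $D$ or has a function whose code sends $D$ into $\overline{B}$. The open case is immediate. For~(iv), take $c_i \geq 0$ with $N_i = \{c_i > 0\}$ \cite[Lemma~II.7.1]{Simpson}, and let $\theta = c_1/(c_0+c_1)$. For~(v), join two points by a coded path and apply~(iv) and the intermediate value theorem. For~(vi), take a retraction $\rho \colon N \imp A$ as in~(G4) and a continuous semialgebraic $\theta \colon B \imp [0,1]$ that is $1$ on $A$ and $0$ on a neighborhood of $B \setminus N$. Paste $\theta \cdot (f \circ \rho)$ with $0$.
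\end{proof}

Item~(i) determines how we divide the work. All semialgebraic objects are constructed in ordinary mathematics, where compactness is available. Their first-order properties are then provable in $\rca$, and only those properties are used there.

\section{Reversing one-point sentences to weak K\"onig's lemma}\label{sec-main}

For semialgebraic $R \subseteq P \times \Rb^m$, let $\Sel(P,R)$ be the sentence saying that $R$ has a selection over $P$. If $R$ is the complement of $S$, then $\Sel(P,R)$ is the negation of $\Theta(P,S)$. So we must show that either $\rca$ refutes $\Sel(P,R)$ or $\rca + \neg\wkl$ proves it.

Orevkov's example implies that, in $\rca + \neg\wkl$, every connected semialgebraic set is contractible. If $R$ is open, then the only thing left to decide is which component of each fiber to use. For general $R$ this is not enough, because the fibers can degenerate. Suppose that $F \subseteq P$ is open, that $R$ is trivial over $F$, and that we have chosen $f(x) = y$ at a boundary point $x$ of $F$. To continue $f$ into $F$, we need, for every $\eps > 0$, a coherent choice of a component of $R_{x'} \cap B(y,\eps)$ for the $x' \in F$ near $x$. These choices must also fit together as $x$ and $\eps$ vary.

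Finitely many patterns describe all such choices locally. However, the scale at which two patterns merge need not depend continuously on $x$, so a finite label does not record enough. We therefore add one real coordinate for each pattern. It gives a scale above which the selection is known to follow that pattern. The result is a new semialgebraic selection problem over $P \setminus F$, and we finish by induction on the dimension of $P$.

The first two lemmas deal with the open case.

\begin{Lemma}\label{lem-contract}
If $\Phi$ is a non-empty connected semialgebraic set, then $\rca + \neg\wkl$ proves that $\Phi$ is contractible.
\end{Lemma}

\begin{proof}
By \cite[Theorem~IV.7.7]{Simpson}, there is a continuous self-map $g$ of the square without fixed points. Transfer it to the disc. Following the ray from $g(z)$ through $z$ retracts the disc onto its boundary. Hence a triangle retracts onto its boundary.

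Let $\Delta^N$ be the standard simplex, with vertices $e_0, \dots, e_N$. By an external induction on $N$, we define a continuous map $\rho_N$ from $\Delta^N$ to its $1$-skeleton that sends every face into itself. For $N \leq 1$, take the identity. For $N \geq 2$, first send $(1-t)z + te_N$, where $z \in \Delta^{N-1}$, to $(1-t)\rho_{N-1}(z) + te_N$. This is continuous also at $e_N$, because $\rho_{N-1}$ is bounded. Its image lies in a union of triangles, and we then retract each triangle onto its boundary. These retractions agree on overlaps, and both steps send every face into itself.

By (G2) and (G4), we may assume that $\Phi$ is a connected subcomplex of some $\Delta^N$. Let $\gamma$ be a piecewise linear map from the $1$-skeleton of $\Delta^N$ to $\Phi$ that fixes the $1$-skeleton of $\Phi$. The straight-line homotopy from the identity of $\Phi$ to $\rho_N$ stays in $\Phi$. On $\Phi$ we have $\rho_N = \gamma \circ \rho_N$, and $(z,t) \mapsto \gamma(\rho_N((1-t)z + te_0))$ is a homotopy in $\Phi$ from this map to a constant.
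\end{proof}

\begin{Lemma}\label{lem-open}
Let $U$ and $\Phi$ be semialgebraic, and let $W$ be a relatively open semialgebraic subset of $U \times \Phi$ all of whose fibers are non-empty and connected. Then $\rca + \neg\wkl$ proves that $W$ has a selection over $U$.
\end{Lemma}

\begin{proof}
Triangulate $U$ so that $W$ is trivial over every open simplex, and treat the simplices in order of non-decreasing dimension. Suppose that we have a selection $g$ over the union $A$ of the earlier simplices, and let $s$ be the next one. Then $A$ is closed in $A \cup s$. Take a semialgebraic retraction $\rho \colon N \imp A$ with $N$ open in $A \cup s$, and let
\[
N_0 = \{u \in N : g(\rho(u)) \in W_u\}.
\]
This is an open subset of $A \cup s$ that contains $A$. Let $\theta$ be given by Lemma~\ref{lem-basic}(iv) for the cover of $A \cup s$ by $N_0$ and $N_1 = s$.

By Lemma~\ref{lem-contract} and triviality over $s$, there is a continuous function $H(u,p,t) \in W_u$, defined for $u \in s$, $p \in W_u$, and $t \in [0,1]$, such that $H(u,p,0) = p$ and $H(u,p,1) = p_0(u)$ for some selection $p_0$ over $s$. Let $t(u)$ be $3\theta(u)-1$ truncated to $[0,1]$. The functions
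\[
g(\rho(u)) \text{ on } \{\theta < \tfrac13\}, \qquad H(u,g(\rho(u)),t(u)) \text{ on } \{0 < \theta < 1\}, \qquad p_0(u) \text{ on } \{\theta > \tfrac23\}
\]
agree on overlaps, and they paste to a selection over $A \cup s$.
\end{proof}

We now set up the induction step. Through the end of Lemma~\ref{lem-up}, we make the following assumption.
\begin{itemize}
\item[($\dagger$)] $R \subseteq P \times (-1,1)^m$ is semialgebraic. The set $F \subseteq P$ is a union of finitely many disjoint semialgebraic sets $F_l$, each open in $P$, and $R$ is trivial over each $F_l$ with a non-empty connected fiber $\Phi_l$. We write $P' = P \setminus F$.
\end{itemize}
Let $T = P \times [-1,1]^m \times (0,\infty)$, and let $T^\circ$ be the open subset of $T$ on which the first coordinate is in $F$. For $\tau = (x,y,\eps) \in T^\circ$, let
\[
R_\tau = \{p \in R_x : |p-y| < \eps\}, \qquad \text{and let} \qquad \Rc = \{(\tau,p) : \tau \in T^\circ,\ p \in R_\tau\}.
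\]
We abbreviate $(x,y)$ by $a$.

\begin{Definition}
Let $O$ be open in $T$. A \emph{sheet over $O$} is a relatively open set $\Gamma \subseteq \Rc$ such that $\Gamma_\tau$ is a component of $R_\tau$ for $\tau \in O \cap T^\circ$ and is empty for all other $\tau$. Sheets $\Gamma$ over $O$ and $\Gamma'$ over $O'$ \emph{agree at} a point $\tau \in O \cap O'$ if $\Gamma_{\tau'} = \Gamma'_{\tau'}$ for all $\tau' \in T^\circ$ sufficiently close to $\tau$.
\end{Definition}

Note that $\tau$ need not be in $T^\circ$ here. The next lemma is proved in ordinary mathematics. Its last item is the usual description of a constructible sheaf on a triangulation (compare \cite[Section~8.1]{KashiwaraSchapira}).

\begin{Lemma}\label{lem-sheets}
\leavevmode
\begin{itemize}
\item[(i)] Among the triples $(\tau,p,p')$ with $\tau \in T^\circ$ and $p,p' \in R_\tau$, those for which $p$ and $p'$ lie in the same component of $R_\tau$ form a relatively open set.

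\item[(ii)] Every $(\tau,p) \in \Rc$ belongs to a sheet over a neighborhood of $\tau$, and any two such sheets agree at $\tau$.

\item[(iii)] If $\Gamma$ is a sheet over $O$ and $\{a\} \times [\eps',\eps] \subseteq O \cap T^\circ$, then $\Gamma_{(a,\eps')} \subseteq \Gamma_{(a,\eps)}$.

\item[(iv)] There are finitely many semialgebraic sheets $\Gamma^i$ over semialgebraic open sets $O_i$ such that every sheet over any $O$ agrees, at each $\tau \in O$, with some $\Gamma^i$.
\end{itemize}
\end{Lemma}

\begin{proof}
Over $F_l$, the trivialization of $R$ identifies $\Rc$ with an open subset of a product with $\Phi_l$. A path in a fiber of this open set has a connected neighborhood in $\Phi_l$ that is contained in all nearby fibers. This proves~(i). It also shows that there is a continuous local section of $\Rc$ through $(\tau,p)$. By~(i), the components that this section meets form a sheet. Every sheet containing $(\tau,p)$ is relatively open, so it contains the section near $\tau$. This proves~(ii).

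For~(iii), let $\eps_0 \in [\eps',\eps]$ and $p \in \Gamma_{(a,\eps_0)}$. If $\eps_1 \leq \eps_2$ are close to $\eps_0$, then $\Gamma_{(a,\eps_1)}$ and $\Gamma_{(a,\eps_2)}$ both contain $p$. The first is a connected subset of $R_{(a,\eps_2)}$ and the second is a component, so the first is contained in the second. Now use the compactness of $[\eps',\eps]$.

For~(iv), triangulate $T$ so that $T^\circ$ is a union of open simplices, over each of which $\Rc$ is trivial. Number the components of the fibers over each of these simplices. The number that a sheet selects is locally constant on each simplex.

Suppose that $s_1$ is a face of $s_2$ and that both lie in $T^\circ$. Given $\tau \in s_1$ and a number $\nu$, item~(ii) provides a sheet near $\tau$ that selects $\nu$ at $\tau$. Small balls around $\tau$ meet $s_2$ in convex sets, so this sheet selects a single number on $s_2$ near $\tau$. By~(ii), this number does not depend on the sheet. It is therefore locally constant, and hence constant, as a function of $\tau \in s_1$. Call it the \emph{continuation} of $\nu$ to $s_2$.

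Now let $\Gamma$ be a sheet over $O$, and let $\tau \in O$ lie in the open simplex $s$. Let $\St(s)$ be the union of the open simplices of $T$ that have $s$ as a face. A small ball around $\tau$ meets each simplex $s' \subseteq \St(s) \cap T^\circ$ in a non-empty convex set, on which $\Gamma$ selects a single number $\nu(s')$. These numbers respect continuation, since $\Gamma$ is a sheet. Selecting $\nu(s')$ over all of $s'$, for every $s'$, therefore gives a semialgebraic set that coincides near each point of $\St(s) \cap T^\circ$ with one of the local sheets from~(ii). So it is a sheet over $\St(s)$, and it agrees with $\Gamma$ at $\tau$. There are only finitely many choices of $s$ and of the numbers.
\end{proof}

Fix sheets $\Gamma^i$ as in~(iv). We use two kinds of relatively open semialgebraic sets.
\begin{itemize}
\item $O_{ik}$ is the set of $\tau \in O_i \cap O_k$ at which $\Gamma^i$ and $\Gamma^k$ agree.

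\item $M_{ik}$ is the set of $(a,\eps,\eps')$ such that $(a,\eps) \in O_i$, $(a,\eps') \in O_k$, and
\[
\Gamma^i_{(a_1,\eps_1)} \cap \Gamma^k_{(a_1,\eps_1')} \neq \emptyset
\]
for all $(a_1,\eps_1,\eps_1')$ sufficiently close to $(a,\eps,\eps')$ with $a_1 \in F \times [-1,1]^m$.
\end{itemize}

Let $Y = R \cap (P' \times \Rb^m)$. Take a cell decomposition of $\Rb^{n+m+1}$ that is compatible with $Y \times (0,\infty)$ and with all the sets $O_i$ and $O_{ik}$. It induces a partition of $Y$ into cells $C$. The lowest cell in $C \times (0,\infty)$ has the form $\{(a,\eps) : a \in C,\ 0 < \eps < \zeta(a)\}$, where $\zeta$ is continuous or identically $\infty$. Write $\partial C = \overline{C} \setminus C$, which is closed. The function that equals $\frac12 \min(1, \zeta(a), \dist(a,\partial C))$ on $C$ and $0$ on $\partial C$ is continuous on $\overline{C}$. Extend it to a continuous semialgebraic function $\xi_C \colon \Rb^{n+m} \imp [0,\frac12]$. Then the band
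\[
\beta_C = \{(a,\eps) : a \in C,\ 0 < \eps \leq \xi_C(a)\}
\]
is either contained in or disjoint from each of the sets $O_i$ and $O_{ik}$.

Let $J$ be the finite set of pairs $j = (C,i)$ with $\beta_C \subseteq O_i$. For $j = (C,i)$ and $j' = (C',k)$, write $\xi_j = \xi_C$, $\Gamma^j = \Gamma^i$, and $M_{jj'} = M_{ik}$.

\begin{Definition}\label{def-reduced}
Let $U = P \times [-1,1]^m \times [0,8]^J$. A pair $(j,\eps)$ with $j \in J$ and $\eps > 0$ is \emph{active} at $u = (a,v) \in U$ if $v_j \leq \eps \leq \xi_j(a)$. It is \emph{strictly active} if both inequalities are strict. Let $R'$ be the set of $(a,v) \in Y \times [0,8]^J$ such that
\begin{itemize}
\item[(R1)] $v_j = 0 < \xi_j(a)$ for some $j \in J$; and
\item[(R2)] $(a,\eps,\eps') \in M_{jj'}$ whenever $(j,\eps)$ and $(j',\eps')$ are active at $(a,v)$.
\end{itemize}
\end{Definition}

The set $R'$ is a semialgebraic subset of $P' \times \Rb^{m+|J|}$. We show that $\Sel(P,R)$ implies $\Sel(P',R')$ in $\rca$ and that the converse holds in $\rca + \neg\wkl$. The first step is to extract semialgebraic sheets from an arbitrary selection.

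\begin{Lemma}[$\rca$]\label{lem-follow}
Let $f$ be a selection of $R$ over $P$. Then one can enumerate cubes $K \subseteq \Rb^{n+m+1}$ together with sheets $\Gamma_K$ over $K \cap T$, each taken from one of finitely many fixed semialgebraic families with parameter $K$, such that
\begin{itemize}
\item[(a)] every point $(x,f(x),\eps)$ with $x \in P$ and $\eps > 0$ lies in an enumerated cube; and
\item[(b)] if $K$ and $K'$ are enumerated, and $\tau \in K \cap T^\circ$ and $\tau' \in K' \cap T^\circ$ have the same first coordinate $x$, then $(\Gamma_K)_\tau \cap (\Gamma_{K'})_{\tau'} \neq \emptyset$.
\end{itemize}
\end{Lemma}

\begin{proof}
In ordinary mathematics, fix a partition of $T^\circ$ into pieces over which $\Rc$ is trivial, and number the components over each piece. Apply~(G1) with the center and radius of $K$ as the first coordinates. This gives finitely many semialgebraic families $E_\mu(K)$ such that, for each $K$, the non-empty sets $E_\mu(K)$ are cells that partition $K \cap T^\circ$, each contained in one piece. For each of the finitely many assignments $\lambda$ of numbers to the indices $\mu$, let $\Gamma(K,\lambda)$ be the semialgebraic set that selects component number $\lambda(\mu)$ over $E_\mu(K)$.

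Now argue in $\rca$. Enumerate the cubes $K$ for which the code of $f$ shows that $|f(x) - y| < \eps$ for all $(x,y,\eps) \in K \cap T$. Then~(a) holds. For such a $K$, the points $\tau = (x,y,\eps) \in E_\mu(K)$ at which $f(x)$ lies in the component of $R_\tau$ with a given number form an open subset of $E_\mu(K)$. By Lemma~\ref{lem-basic}(v), this number is constant on $E_\mu(K)$. We can compute it by evaluating $f$ at a definably chosen point of the cell. So we can compute a $\lambda$ such that $\Gamma_K = \Gamma(K,\lambda)$ satisfies $f(x) \in (\Gamma_K)_\tau$ for all $\tau = (x,y,\eps) \in K \cap T^\circ$. This gives~(b). Finally, $\Gamma_K$ is relatively open in $\Rc$ by the continuity of $f$ and Lemma~\ref{lem-sheets}(i), which is a first-order statement.
\end{proof}

\begin{Lemma}[$\rca$]\label{lem-down}
$\Sel(P,R)$ implies $\Sel(P',R')$.
\end{Lemma}

\begin{proof}
Let $f$ be a selection of $R$, write $a(x) = (x,f(x))$, and take the sheets $\Gamma_K$ from Lemma~\ref{lem-follow}. By~(b), $\Gamma_K$ and $\Gamma_{K'}$ coincide over $K \cap K'$. Let $V_i$ be the set of $(x,\eps) \in P \times (0,\infty)$ such that $\Gamma_K$ agrees with $\Gamma^i$ at $(a(x),\eps)$ for some, and hence every, enumerated $K$ containing this point. Each $V_i$ is an open set by Lemma~\ref{lem-basic}(ii). We need four properties.
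\begin{itemize}
\item[(V1)] The sets $V_i$ cover $P \times (0,\infty)$.
\item[(V2)] If $(x,\eps) \in V_i$, then $(x,\eps) \in V_k$ if and only if $(a(x),\eps) \in O_{ik}$.
\item[(V3)] If $(x,\eps) \in V_i$ and $(x,\eps') \in V_k$, then $(a(x),\eps,\eps') \in M_{ik}$.
\item[(V4)] If $(x,\eps') \in V_i$, $\eps' < \eps$, and $\{a(x)\} \times [\eps',\eps] \subseteq O_i$, then $(x,\eps) \in V_i$.
\end{itemize}
Property (V1) follows from~(a) and Lemma~\ref{lem-sheets}(iv), which is a first-order statement when restricted to the families $\Gamma(K,\lambda)$. Property (V2) is immediate, and (V3) follows from~(b).

For (V4), take enumerated cubes $K \ni (a(x),\eps)$ and $K' \ni (a(x),\eps')$. For all $(a_1,\eps_1) \in T^\circ$ close enough to $(a(x),\eps)$, the segment $\{a_1\} \times [\eps',\eps_1]$ lies in $O_i$; this is again a first-order fact. By Lemma~\ref{lem-sheets}(iii),
\[
\Gamma^i_{(a_1,\eps_1)} \supseteq \Gamma^i_{(a_1,\eps')} = (\Gamma_{K'})_{(a_1,\eps')},
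\]
and the last set meets $(\Gamma_K)_{(a_1,\eps_1)}$ by~(b). Components of the same set that meet are equal, so $\Gamma^i$ and $\Gamma_K$ agree at $(a(x),\eps)$.

Fix $j = (C,i) \in J$, and abbreviate $\xi_j(a(x))$ by $\xi(x)$. Let
\[
A_j = \{x \in P' : a(x) \in \partial C\} \cup \{x \in P' : a(x) \in C \text{ and } (x,\xi(x)) \in V_i\}.
\]
By (V1) and (V2), a point $x \in P'$ is outside $A_j$ if and only if either $a(x) \notin \overline{C}$, or $\xi(x) > 0$ and $(x,\xi(x)) \in V_k$ for some $k$ with $\beta_C \cap O_{ik} = \emptyset$. So $P' \setminus A_j$ is an open subset of $P'$.

Suppose that $x \in A_j$ and $a(x) \in C$. We claim that $(x,\eps) \in V_i$ whenever $0 < \eps \leq \xi(x)$. Choose $k$ with $(x,\eps) \in V_k$. Then $\beta_C$ meets $O_k$, so $\beta_C \subseteq O_k$, and $(x,\xi(x)) \in V_k$ by (V4). By (V2), $\beta_C$ meets $O_{ik}$, so $\beta_C \subseteq O_{ik}$. Now (V2) gives $(x,\eps) \in V_i$, as claimed.

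For each natural number $r$, let $G_r$ be the set of $x \in P'$ such that either $\xi(x) < 2^{-r}$, or there is a positive rational $\eps' < \min(2^{-r},\xi(x))$ with
\[
(x,\eps') \in V_i \qquad \text{and} \qquad \{a(x)\} \times [\eps',\xi(x)] \subseteq O_i.
\]
The last condition is a relatively open semialgebraic condition on $a(x)$ with parameter $\eps'$. So $G_r$ is open in $P'$, uniformly in $r$. It contains $A_j$, by the claim and because $\xi_j$ vanishes on $\partial C$. By (V4),
\begin{equation}\label{eq-G}
\text{if $x \in G_r$ and $2^{-r} \leq \eps \leq \xi(x)$, then $(x,\eps) \in V_i$.}
\end{equation}
By Lemma~\ref{lem-basic}(iv), there are continuous functions $\theta_r \colon P' \imp [0,1]$ that vanish on $A_j$ and satisfy $G_r = \{\theta_r < 1\}$. Let
\[
v_j = \sum_{r \geq 0} 2^{2-r}\theta_r \colon P' \imp [0,8].
\]

We show that $(f,v)$ is a selection of $R'$. Let $x \in P'$. Take the cell $C$ containing $a(x)$ and an $i$ with $(x,\xi_C(a(x))) \in V_i$. Then $j = (C,i)$ is in $J$ and $x \in A_j$, so $v_j(x) = 0 < \xi_j(a(x))$. This is (R1). Next, suppose that $(j,\eps)$ is active at $(a(x),v(x))$ for any $j = (C,i)$. Choose $r$ with $2^{-r} \leq \eps < 2^{2-r}$. Then $v_j(x) < 2^{2-r}$, so the function $\theta_r$ belonging to $j$ satisfies $\theta_r(x) < 1$. Thus $x \in G_r$, and $(x,\eps) \in V_i$ by~\eqref{eq-G}. Now (R2) follows from (V3).
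\end{proof}

For the converse, we build an open selection problem with connected fibers, again in ordinary mathematics. Let $U^\circ = \{(x,y,v) \in U : x \in F\}$. Say that a function $e$ on $U^\circ$ \emph{vanishes at $R'$} if, for every $u_0 \in R'$ and $\eta > 0$, there is a neighborhood of $u_0$ on whose intersection with $U^\circ$ we have $e < \eta$.

\begin{Lemma}\label{lem-W}
There are a semialgebraic function $e$ on $U^\circ$ that vanishes at $R'$ and a relatively open semialgebraic subset $W$ of $\{(u,p) : u = (x,y,v) \in U^\circ,\ p \in R_x\}$ such that, for every $u = (x,y,v) \in U^\circ$, the fiber $W_u$ is non-empty and connected, and $|p - y| \leq 2e(u)$ for all $p \in W_u$.
\end{Lemma}

\begin{proof}
Let $t(u) = \min(1,\dist(x,P'))$, which is positive on $U^\circ$ and vanishes at $R'$. For a semialgebraic function $d \colon U^\circ \imp [0,1]$, let
\[
\widehat{d}(u) = t(u) + \sup_{u' \in U^\circ}\Bigl(d(u') - \frac{|u-u'|}{t(u)}\Bigr).
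\]
Only the points $u'$ with $|u-u'| \leq t(u)$ matter in the supremum. It follows that $\widehat{d}$ is continuous and semialgebraic, that $\widehat{d} > d$, and that $\widehat{d}$ vanishes at $R'$ if $d$ does.

Let $e_0(u)$ be the infimum of the numbers $\eta \in (0,1]$ with the following property: $(a,\eps,\eps') \in M_{jj'}$ whenever $(j,\eps)$ and $(j',\eps')$ are active at $u = (a,v)$ and $\eps,\eps' \geq \eta$. The number $1$ has this property vacuously. For fixed $\eta$, $j$, and $j'$, the triples $(u,\eps,\eps')$ that violate it form a closed subset of $U \times [\eta,1]^2$. Its projection to $U$ is closed, and it misses $R'$ by (R2). Hence $e_0$ vanishes at $R'$, and so does $e_1 = \widehat{e_0}$.

Next let
\[
e_2(u) = \inf\bigl(\{1\} \cup \{\eps > e_1(u) : (j,\eps) \text{ is strictly active at $u$ for some $j$}\}\bigr).
\]
Let $u_0 = (a,v) \in R'$, take $j$ as in (R1), and let $0 < \eta < \xi_j(a)$. For $u \in U^\circ$ close to $u_0$, the pair $(j,\eta)$ is strictly active and $e_1(u) < \eta$, so $e_2(u) \leq \eta$. Thus $e_2$ vanishes at $R'$, and so does $e = \widehat{e_2}$.

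For $u = (a,v) = (x,y,v) \in U^\circ$, let $W_u$ be the union of
\begin{itemize}
\item the sets $\Gamma^j_{(a,\eps)}$ for which $(j,\eps)$ is strictly active at $u$ and $e_1(u) < \eps < e(u)$; and
\item the whole fiber $R_x$, in case $e(u) > 1$.
\end{itemize}
The set $W$ is relatively open, because sheets are relatively open and all the conditions are strict inequalities between continuous functions. If $e(u) > 1$, then $W_u = R_x$, which is non-empty and connected by ($\dagger$), and the bound on $|p-y|$ is trivial. If $e(u) \leq 1$, then $e_2(u) < e(u) \leq 1$, so at least one pair $(j,\eps)$ occurs in the first item. All these pairs have $\eps > e_0(u)$. Hence the connected sets $\Gamma^j_{(a,\eps)}$ are non-empty and meet pairwise, and their union is connected. Each of them lies within distance $e(u)$ of $y$.
\end{proof}

\begin{Lemma}[$\rca + \neg\wkl$]\label{lem-up}
$\Sel(P',R')$ implies $\Sel(P,R)$.
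\end{Lemma}

\begin{proof}
Over the part of $U^\circ$ where $x \in F_l$, the trivialization of $R$ identifies $W$ with an open subset of a product with $\Phi_l$. So Lemma~\ref{lem-open} and pasting give a selection $g$ of $W$ over $U^\circ$.

Let $(f,v)$ be a selection of $R'$ over $P'$. Extend it to a continuous function $P \imp [-1,1]^m \times [0,8]^J$ by Lemma~\ref{lem-basic}(vi), and let $u(x) = (x,f(x),v(x))$. Define $f^*(x) = f(x)$ for $x \in P'$ and $f^*(x) = g(u(x))$ for $x \in F$. In both cases $f^*(x) \in R_x$.

It remains to give a list for $f^*$. List $(D,B)$ if $D \cap P \subseteq F$ and the code of $g \circ u$ sends $D$ into $\overline{B}$. Also list $(D,B)$ if there are a cube $K$ and a rational $\eta > 0$ such that the code of $u$ sends $D$ into $K$, $e < \eta$ on $K \cap U^\circ$, and $B$ contains the $2\eta$-neighborhood of the projection of $K$ to the $y$-coordinates. These pairs are correct by Lemma~\ref{lem-W}. Pairs of the first kind provide arbitrarily small $B$ at each $x \in F$. Pairs of the second kind do so at each $x \in P'$, because $u(x) \in R'$ and $e$ vanishes at $R'$.
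\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We show by induction on $\dim P$ that, for every semialgebraic $R \subseteq P \times \Rb^m$, either $\rca \vdash \neg\Sel(P,R)$ or $\rca + \neg\wkl \vdash \Sel(P,R)$. If $P$ is empty, then $\Sel(P,R)$ is provable.

Otherwise, apply a semialgebraic homeomorphism of $\Rb^m$ with $(-1,1)^m$ to arrange that $R \subseteq P \times (-1,1)^m$. Triangulate $P$ so that $R$ is trivial over every open simplex, and let the sets $F_l$ be the open simplices of maximal dimension. They are open in $P$, and the complement $P'$ of their union has smaller dimension. For each way $\kappa$ of choosing one component of the fiber over each $F_l$, let $R^\kappa$ be obtained from $R$ by deleting the other components over $F_l$. By Lemma~\ref{lem-basic}(v), $\rca$ proves that
\[
\Sel(P,R) \leftrightarrow \bigvee_\kappa \Sel(P,R^\kappa).
\]
The disjunction is empty if some $F_l$ has an empty fiber.

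Each $R^\kappa$ satisfies ($\dagger$). If $\rca$ refutes $\Sel(P',(R^\kappa)')$ for every $\kappa$, then it refutes $\Sel(P,R)$ by Lemma~\ref{lem-down}. If not, then by the induction hypothesis $\rca + \neg\wkl$ proves $\Sel(P',(R^\kappa)')$ for some $\kappa$, and so it proves $\Sel(P,R)$ by Lemma~\ref{lem-up}. This completes the induction.

Thus every one-point sentence satisfies (A) or (B). It cannot satisfy both, since $\rca \nvdash \wkl$. To decide which holds, search simultaneously for the two proofs.
\end{proof}

\begin{Corollary}
A one-point sentence that fails in $\rec$, or in any other model of $\rca$, implies $\wkl$ over $\rca$. All models of $\rca + \neg\wkl$ satisfy the same one-point sentences.
\end{Corollary}

\begin{proof}
A sentence that fails in some model of $\rca$ does not satisfy (A). A model of $\rca + \neg\wkl$ satisfies exactly the sentences in case (A).
\end{proof}

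\section{Identifying the one-point sentences provable in $\rca$}\label{sec-criterion}

This section is in ordinary mathematics. We repeat the induction of Section~\ref{sec-main} with one-dimensionality in place of $\neg\wkl$, using Kuratowski's extension theorem~\cite{Kuratowski}. Let $X$ be a separable metric space of dimension at most $1$, let $A \subseteq X$ be closed, and let $\Phi$ be a locally path connected separable metric space. The theorem says that every continuous map $A \imp \Phi$ extends to a neighborhood of $A$, and that it extends to $X$ if $\Phi$ is also non-empty and path connected.

The set $P_1$ is the union of the semialgebraic subsets of $P$ of dimension at most $1$. It is therefore a countable union of arcs and points, and it has dimension at most $1$ by the countable sum theorem. If $E$ is a connected semialgebraic set, then its real algebraic points are dense, and any two of them are joined by a semialgebraic path in $E$. Hence $E_1$ is dense in $E$, and every set between $E_1$ and $E$ is connected.

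\begin{Lemma}\label{lem-open1}
Let $W \subseteq U \times \Phi$ be as in Lemma~\ref{lem-open}, let $X$ be a separable metric space of dimension at most $1$, and let $u \colon X \imp U$ be continuous. Then there is a continuous $g \colon X \imp \Phi$ with $g(x) \in W_{u(x)}$ for all $x \in X$.
\end{Lemma}

\begin{proof}
Treat the simplices of $U$ as in Lemma~\ref{lem-open}, and suppose that $g$ is defined on $u^{-1}(A)$. By Kuratowski's theorem and the openness of $W$, it extends with the required property to a closed neighborhood $Z$ of $u^{-1}(A)$ in $u^{-1}(A \cup s)$. The trivialization over $s$ turns the restriction of $g$ to $Z \cap u^{-1}(s)$ into a map to a connected semialgebraic set. Extend this map to $u^{-1}(s)$ by Kuratowski's theorem, and paste.
\end{proof}

\begin{Lemma}\label{lem-step1}
Assume \textup{($\dagger$)}.
\begin{itemize}
\item[(i)] If $R$ has a selection over $P_1$, then $R'$ has a selection over $(P')_1$.
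\item[(ii)] If $X \subseteq P$ has dimension at most $1$ and $R'$ has a selection over $X \cap P'$, then $R$ has a selection over $X$.
\end{itemize}
\end{Lemma}

\begin{proof}
For~(i), let $f$ be a selection over $P_1$. The proof of Lemma~\ref{lem-down} uses only the continuity of $f$ and properties (a) and~(b) of Lemma~\ref{lem-follow}. It applies verbatim with $x$ ranging over $P_1$, once we have sheets $\Gamma_K$ that satisfy~(b) and that satisfy~(a) for $x \in P_1$.

Take the cubes $K$ such that $|f(x) - y| < \eps$ for all $(x,y,\eps) \in K \cap T$ with $x \in P_1$. They satisfy~(a). The set $\{(x,y,\eps) \in E_\mu(K) : x \in P_1\}$ contains $(E_\mu(K))_1$, so it is connected. As before, there is thus a $\lambda$ such that $\Gamma_K = \Gamma(K,\lambda)$ satisfies $f(x) \in (\Gamma_K)_\tau$ for all $\tau = (x,y,\eps) \in K \cap T^\circ$ with $x \in P_1$. For fixed $K$ and $K'$, property~(b) is a universal first-order statement that holds at real algebraic points, so it holds everywhere.

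Suppose that $\Gamma_K$ is not relatively open. By curve selection over the real algebraic numbers, there is a continuous semialgebraic path $(\tau(t),p(t))$ in $\Rc$ that lies in $\Gamma_K$ for $t = 0$ and for no other $t$. The first coordinate $x(t)$ of $\tau(t)$ stays in $P_1$, so $f(x(t))$ is continuous in $t$. By Lemma~\ref{lem-sheets}(i), $p(t)$ and $f(x(t))$ lie in the same component of $R_{\tau(t)}$ for small $t$. This is a contradiction, so $\Gamma_K$ is a sheet.

For~(ii), extend the selection $(f,v)$ to a map $X \imp [-1,1]^m \times [0,8]^J$ by the Tietze extension theorem, and let $u(x) = (x,f(x),v(x))$. Lemma~\ref{lem-open1}, applied on each $X \cap F_l$, gives a continuous $g$ on $X \cap F$ with $g(x) \in W_{u(x)}$. By Lemma~\ref{lem-W}, the function that equals $f$ on $X \cap P'$ and $g$ on $X \cap F$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-criterion}]
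Repeat the induction in the proof of Theorem~\ref{thm-main}, with the claim that one of the following holds.
\begin{itemize}
\item $\rca \vdash \neg\Sel(P,R)$, and $R$ has no selection over $P_1$.
\item $\rca + \neg\wkl \vdash \Sel(P,R)$, and $R$ has a selection over every $X \subseteq P$ of dimension at most $1$.
\end{itemize}
A selection of $R$ over $P_1$ is a selection of some $R^\kappa$, because each $(F_l)_1$ is connected. Lemma~\ref{lem-step1} supplies the rest of the induction step. Now let $R$ be the complement of $S$. In the first case, (1), (2), and (3) all hold. In the second case, they all fail.
\end{proof}

We can now verify the table in the introduction.

\begin{itemize}
\item If $\dim P \leq 1$ and $\Theta(P,S)$ is true, then~(2) holds with $X = P$. This includes the fixed point property for finite trees. For square roots, take $X$ to be the unit circle.

\item Let $A \subseteq P$ be closed and semialgebraic, and let $f_0$ be a continuous semialgebraic map from $A$ to a non-empty connected semialgebraic set $\Phi$. By Kuratowski's theorem, $f_0$ extends from $A \cap X$ to $X$ whenever $X \subseteq P$ has dimension at most $1$. So the sentence ``$f_0$ has no continuous extension $P \imp \Phi$'' satisfies~(B).

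\item A compact connected polyhedron $P$ that is not a tree contains a polygonal circle $A$. Extend a fixed-point-free self-map of $A$ from $A \cap X$ to a map $X \imp A$. The extension has no fixed point. So the fixed point property for $P$ satisfies~(B).

\item For the hairy ball theorem, apply Lemma~\ref{lem-open} to $\{(x,y) \in S^2 \times \Rb^3 : y \notin \Rb x\}$, and project to the tangent planes.

\item The Borsuk--Ulam theorem says that every continuous odd $g \colon S^n \imp \Rb^n$ has a zero. Let $P = \{xx^{\mathsf T} : x \in S^n\}$, and let $R$ be the set of pairs $(Q,Z)$ where $Q \in P$ and $Z$ is an $(n+1) \times n$ matrix with $QZ \neq 0$. A selection $Z$ of $R$ gives the odd map $x \mapsto Z(xx^{\mathsf T})^{\mathsf T}x$, which has no zero. Conversely, an odd $g$ without zeros gives the selection $xx^{\mathsf T} \mapsto x\,g(x)^{\mathsf T}$, by pasting along the local inverses of $x \mapsto xx^{\mathsf T}$. So the theorem is equivalent to $\neg\Sel(P,R)$. For $n \geq 2$, the fibers of the open set $R$ are connected, and Lemma~\ref{lem-open} applies.
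\end{itemize}

\section{Upper bounds and two-point sentences}\label{sec-limits}

We first ask how close case~(B) is to an equivalence with $\wkl$.

\begin{Proposition}\label{prop-upper}
Let $\Theta = \Theta(P,S)$ be a one-point sentence.
\begin{itemize}
\item[(i)] If $\Theta$ is true, then it holds in every $\omega$-model of $\wkl$. Hence $\rca + \Theta$ has the same $\omega$-models as $\rca$ in case \textup{(A)} and as $\wkl$ in case \textup{(B)}.

\item[(ii)] If $P$ is compact and $S$ is closed, then there is a $\Pi^0_1$ sentence $\pi$ such that $\wkl \vdash \Theta \leftrightarrow \pi$. Hence in case \textup{(B)}, $\Theta$ is equivalent to $\wkl + \pi$ over $\rca$.

\item[(iii)] No sound recursively axiomatized theory proves all true one-point sentences.
\end{itemize}
\end{Proposition}

\begin{proof}
For~(i), let $\mathcal{M}$ be an $\omega$-model of $\wkl$ in which $f$ is a continuous function on $P$. By the Heine--Borel theorem in $\mathcal{M}$, every bounded closed set that is coded in $\mathcal{M}$ and is non-empty in the real world has a point in $\mathcal{M}$. Write $P$ and $S$ as countable unions of compact semialgebraic sets $P^k$ and $S^k$. For each $k$ and $r$, the points of $P^k$ at which the code of $f$ gives no value to within $2^{-r}$ form such a closed set. It has no point in $\mathcal{M}$, so it is empty. Thus $f$ really is a continuous function on $P$. Since $\Theta$ is true, the set $\{x : (x,f(x)) \in S^k\}$ is non-empty for some $k$. It is bounded, closed, and coded in $\mathcal{M}$, so it has a point in $\mathcal{M}$.

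For~(ii), fix a closed cube containing $P$. Call a function on it a \emph{grid map} if it is the multilinear interpolation of rational values on a dyadic grid. Whether the graph of a grid map misses $S$ is decidable, by applying one fixed formula to each grid cell. Let $\pi$ say that the graph of every grid map meets $S$. Then $\Theta$ implies $\pi$. Conversely, in $\wkl$, suppose that the graph of $f \colon P \imp \Rb^m$ misses $S$. The continuous function $x \mapsto \min(1,\dist((x,f(x)),S))$ has a positive lower bound on $P$. Also, $f$ is bounded and extends to a uniformly continuous function on the cube \cite[Theorems~II.7.5 and~IV.2.2]{Simpson}. The graph of a sufficiently close grid map therefore misses $S$.

For~(iii), take a finite $2$-complex $\Phi$ whose fundamental group has an unsolvable word problem, as provided by the Novikov--Boone theorem. For an edge loop $w$, the statement ``$w$ does not extend to a continuous map from the square to $\Phi$'' is a one-point sentence. It is true if and only if $w$ is non-trivial, and the set of such $w$ is not recursively enumerable.
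\end{proof}

We do not know whether~(ii) holds for arbitrary $P$ and $S$.

Finally, a \emph{two-point sentence} says that for every continuous $f \colon P \imp \Rb^m$ there are $z,z' \in P$ with $(z,f(z),z',f(z')) \in S$, where $P$ and $S$ are semialgebraic.

\begin{Proposition}
There is a two-point sentence that is equivalent to $\wwkl$ over $\rca$.
\end{Proposition}

\begin{proof}
Let $P = [0,1] \times (0,1]$. Call a continuous function $(G,h,c) \colon P \imp \Rb^3$ \emph{good} if the following hold for all $z = (x,t)$ and $z' = (x',t')$ in $P$.
\begin{itemize}
\item[(i)] $0 \leq G(z) \leq c(z) = c(z') < 1$ and $h(z) > 0$.
\item[(ii)] If $x = x'$, then $h(z) = h(z')$.
\item[(iii)] If $t = t'$ and $x \leq x'$, then $G(z) \leq G(z')$.
\item[(iv)] If $t = t'$ and $\max(t,|x-x'|) < h(z)$, then $|G(z) - G(z')| \geq |x-x'|$.
\end{itemize}
The assertion that there is no good function is a two-point sentence. Over $\rca$, the failure of $\wwkl$ is equivalent to the existence of a cover of $[0,1]$ by open intervals $I_k$ such that the partial sums of the lengths $|I_k|$ are bounded by some $c < 1$ \cite[Section~X.1]{Simpson}.

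Suppose that we have such a cover. Let $w_k(t)$ be $2 - 2^k t$ truncated to $[0,1]$, and let
\[
G(x,t) = \sum_k w_k(t)\,\bigl|I_k \cap [0,x]\bigr|, \qquad h(x,t) = \sup_k \min\bigl(2^{-k},\dist(x,\Rb \setminus I_k)\bigr).
\]
The sum is locally finite and the supremum converges uniformly, so both functions are continuous. Conditions (i)--(iii) are clear. If $\max(t,|x-x'|) < h(x,t)$, then there is a $k$ with $w_k(t) = 1$ and $x,x' \in I_k$. This gives~(iv).

Conversely, suppose that $(G,h,c)$ is good. Enumerate the rational open intervals $I_k$ for which the code shows that $h(\cdot,1) > |I_k|$ on $I_k \cap [0,1]$. They cover $[0,1]$. Given $N$, choose $t \in (0,1]$ smaller than each of $|I_0|, \dots, |I_N|$. Subdivide $[0,1]$ at the endpoints of these intervals. By (ii)--(iv),
\[
\Bigl|[0,1] \cap \bigcup_{k \leq N} I_k\Bigr| \leq G(1,t) - G(0,t) \leq c.
\]
Replace each set $([0,1] \cap I_k) \setminus \bigcup_{l<k} I_l$ by finitely many open intervals that cover it, adding at most $(1-c)2^{-k-2}$ to its length. The result is a cover of $[0,1]$ whose partial sums of lengths are bounded by $(1+c)/2 < 1$.
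\end{proof}

\end{document}
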